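\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\wt}{\widetilde}

\title{Posterior Sampling with Correlated Priors\\ and the Conjecture of Osband and Van Roy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Osband and Van Roy conjectured that posterior sampling for reinforcement learning has Bayesian regret $\wt O(H\sqrt{SAK})$ under every prior, over $K$ episodes with $S$ states, $A$ actions and horizon $H$. We disprove this by constructing a prior under which the regret stays linear for $\wt\Omega(S^{4/3}A)$ episodes. We also identify the missing term. Measuring the prior by cell masses, as \cite{Sel23} does for Thompson sampling with correlated priors, we prove the bound $\wt O(H\sqrt{SAK}+HSA\Gamma)$, where $e^{-\Gamma}$ is the prior mass of a typical optimal value function. This is tight up to logarithms for $\Gamma\le S^{1/3}$. It also shows that the conjectured rate does hold for every prior once $K\ge S^3A$.
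\end{abstract}

\section{Introduction}

\subsection{Problem Formulation and Results}

We study \textbf{posterior sampling for reinforcement learning} (PSRL), the version of Thompson sampling for Markov decision processes \cite{Str00,ORV13}. A learner plays $K$ episodes of length $H$ in an unknown model $M$ with $S$ states and $A$ actions. The model is drawn from a known prior $\mu$, which may correlate all of its parameters.

\begin{definition}
Let $\cF_k$ be the history observed before episode $k$. PSRL draws a model $M_k$ from the posterior of $M$ given $\cF_k$, solves $M_k$ by backward induction, and follows the resulting policy $\pi_k$ during episode $k$. Its \textbf{Bayesian regret} is
\[
\BR_\mu(K)=\sum_{k=1}^K\bbE\big[V_1(s_1)-V_1^{\pi_k}(s_1)\big].
\]
Here $s_1$ is the initial state, and $V_1$ and $V_1^{\pi_k}$ are the optimal value and the value of $\pi_k$ in $M$.
\end{definition}

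The first analysis of PSRL \cite{ORV13} gave the bound $\wt O(HS\sqrt{AT})$ for every prior, where $T=KH$. Osband and Van Roy \cite{OV17} argued that a factor $\sqrt S$ can be saved for independent Dirichlet priors. They conjectured that the rate $\wt O(\sqrt{HSAT})$ holds for all priors, that is,
\begin{equation}
\label{eq:conj}
\sup_\mu\ \BR_\mu(K)\stackrel{?}{=}\wt O\big(H\sqrt{SAK}\big).
\end{equation}
Throughout, $\wt O$ hides powers of $\log(SAHK)$. No algorithm can do better than \eqref{eq:conj}, so the conjecture says that PSRL is minimax optimal.

The strongest result in this direction is due to Goo and Hong \cite{GH26}. For models that may change with the stage, they showed that PSRL attains the minimax rate $\wt O(\sqrt{H^3SAK})$ \emph{to leading order} under arbitrary priors. Two questions remain. The first is whether lower order terms are needed at all. For optimistic algorithms they are not: \cite{ZCLD24} obtain $\wt O(\sqrt{H^3SAK})$ for every $K\ge1$. The second is whether the leading term improves by $\sqrt H$ for stationary models, as \eqref{eq:conj} requires. We answer both.

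The way our upper bound measures the prior was suggested by the work of Sellke \cite{Sel23} on incentivized exploration in linear bandits. To dispense with independence of the prior, he divides the parameter space into cells according to the optimal action. A frequentist concentration bound is transferred to the posterior and then restricted to one cell at a time. Restricting to a cell of prior mass $\delta$ costs only $\log(1/\delta)$, and this quantity enters the number of initial samples that Thompson sampling needs. One step of our upper bound is a similar union bound, over cells defined by the \textbf{optimal value function}. We write $\Gamma=\Gamma(\mu)$ for the resulting value of $\log(1/\delta)$; see Definition~\ref{def:gamma}.

Our first result, Theorem~\ref{thm:upper}, states that every prior satisfies
\begin{equation}
\label{eq:intro-upper}
\BR_\mu(K)=\wt O\big(H\sqrt{SAK}+HSA\,\Gamma\big).
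\end{equation}
One always has $\Gamma=\wt O(S)$, so the conjectured rate holds for $K\ge S^3A$.

Our second result shows that the price for conditioning on a cell is really paid. Theorem~\ref{thm:lower} gives priors under which PSRL loses $\Omega(H)$ per episode for $\wt\Omega(SA\Gamma)$ episodes, for $\Gamma$ as large as $S^{1/3}$. In particular \textbf{the conjecture \eqref{eq:conj} is false}, by a factor $S^{1/6-o(1)}$, already with two actions, known rewards and $H=O(\log S)$. Multiplying its right side by any fixed power of $H$ does not repair it. On this prior, the Bayesian regret of PSRL is polynomially larger than the \emph{worst-case} regret of the optimistic algorithm of \cite{ZCLD24}. To our knowledge no such separation was known.

In the counterexample, each posterior sample believes that one particular action leads only to valuable states. It fits this belief to the successors observed so far and guesses the others. The next successor is usually a state that the sample considers worthless, so its policy takes a safe exit and the belief is never tested.

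Together the two theorems determine the worst-case Bayesian regret up to logarithms for priors with $\Gamma\le S^{1/3}$ (Corollary~\ref{cor:tight}). We do not determine it for larger $\Gamma$. Over all priors, we only show that the additive term in \eqref{eq:intro-upper} must lie between $HS^{4/3}A$ and $HS^2A$, up to logarithms.

\subsection{Other Relevant Work}

Regret analyses based on the equality in law of the posterior sample and the truth go back to \cite{RV14,ORV13}. The two lemmas of \cite{Sel23} that we adapt originate in \cite{SS21}. The convex geometry that \cite{Sel23} uses to bound incentive margins plays no role here. Information-theoretic bounds for posterior sampling in MDPs appear in \cite{LV19,HL22,MPZA23}. The last two also measure a prior through a partition of the models, following \cite{DV18} in the bandit case.

The coupling between a sampled transition kernel and its own value function is the obstacle addressed in \cite{GH26}, and we claim no novelty for the leading term in the stage-dependent setting. What Theorem~\ref{thm:upper} adds is the stationary rate and the dependence on $\Gamma$. Its variance estimates follow the analysis of optimistic algorithms in \cite{AOM17} and especially \cite{ZJD21}. The counterexample is built from three standard parts: a navigation tree as in \cite{DMKV21}, combination locks, and random polynomials with limited independence \cite{Jof74}.

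\section{Preliminaries}
\label{sec:prelim}

A model assigns to each state-action pair $x=(s,a)$ a joint law for the reward and the next state. The reward has mean $r(x)\in[0,1]$ and $1$-subgaussian noise, and the next state has law $P_x$ on the state space $\cS$. Given the model, the outcomes at successive visits to $x$ are i.i.d. For a law $P$ and a function $u$ on $\cS$, we write $Pu$ for the mean of $u$ and $\sigma_P(u)$ for its standard deviation. Backward induction sets $V_{H+1}=0$ and
\[
Q_h(x)=r(x)+P_xV_{h+1},\qquad V_h(s)=\max_aQ_h(s,a).
\]
When the episode $k$ is fixed, primes denote the same objects for the sample $M_k$. Thus at stage $h$ and state $s$, the policy $\pi_k$ plays a maximizer of $Q'_h(s,\cdot)$. Our results hold for every tie-breaking rule.

Let $n_k(x)$ be the number of visits to $x$ before episode $k$. Let $\hat r(x)$ and $\hat P_x$ be the empirical mean reward and empirical next-state law from those visits. We set
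\[
L=\log(2SAHK),
\]
and write $\lesssim$ for inequality up to an absolute constant.

For a function $v$ on $\cS$, let $[v]$ be obtained by rounding each coordinate down to a multiple of $1/(KH)$. The \emph{cells} at stage $h$ are the sets of models $\{[V_h]=v\}$, and their masses are
\[
\delta_h(v)=\mu\big([V_h]=v\big).
\]

\begin{definition}
\label{def:gamma}
The \textbf{value complexity} $\Gamma(\mu)$ is the least $\Gamma\ge0$ such that, with probability at least $1-1/K$ over $M\sim\mu$, we have $\delta_h([V_h])\ge e^{-\Gamma}$ for all $h\le H$.
\end{definition}

There are at most $(KH^2+1)^S$ cells at each stage. So the cells of mass below $e^{-\Gamma}$ have total mass at most $H(KH^2+1)^Se^{-\Gamma}$ over all stages. Hence every prior satisfies
\begin{equation}
\label{eq:gamma-crude}
\Gamma(\mu)\le S\log(KH^2+1)+\log(KH)\lesssim SL.
\end{equation}

\subsection{Bayesian Chernoff Bounds}

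The next lemma is all that the upper bound needs to know about the posterior. Its two parts are versions of \cite[Lemmas 2.1 and 2.2]{Sel23}. We state the first for a general relation between the model and the data, since we will apply it to statistics that involve the model's own value function.

\begin{lemma}
\label{lem:transfer}
Fix an episode $k$.
\begin{enumerate}
\item[(a)] Suppose a property of pairs (model, history) fails for $(M,\cF_k)$ with probability at most $\eta$. Then it fails for $(M_k,\cF_k)$ with probability at most $\eta$.
\item[(b)] If $\delta_h(v)>0$ and an event $E$ satisfies $\bbP[E]\le\eta\,\delta_h(v)$, then $\bbP\big[E\mid [V'_h]=v\big]\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\cF_k$, the models $M$ and $M_k$ have the same law, which proves (a). In particular $M_k\sim\mu$. So the event $[V'_h]=v$ has probability $\delta_h(v)$, and (b) follows.
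\end{proof}

We also use two standard estimates, proved in the Appendix. The first is a form of the empirical Bernstein inequality \cite{MP09}.

\begin{lemma}
\label{lem:bernstein}
There is an absolute constant $C_0$ with the following property. Let $\hat P$ be the empirical law of $n\ge1$ i.i.d.\ draws from $P$. Fix $u:\cS\to[-H,H]$ and $\lambda\ge1$. With probability at least $1-4e^{-\lambda}$,
\begin{align}
\label{eq:bern1}
|(\hat P-P)u|&\le C_0\big(\sigma_P(u)\sqrt{\lambda/n}+H\lambda/n\big),\\
\label{eq:bern2}
|\sigma_{\hat P}(u)-\sigma_P(u)|&\le C_0H\sqrt{\lambda/n}.
\end{align}
\end{lemma}

When \eqref{eq:bern1} and \eqref{eq:bern2} both hold, we say $u$ is \emph{$\lambda$-accurate} for $(P,\hat P)$.

\begin{lemma}
\label{lem:count}
Let $X$ count how many events occur in a finite adapted sequence. Suppose that their conditional probabilities given the past almost surely sum to at most $t/6$. Then $\bbP[X\ge t]\le2^{-t}$.
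\end{lemma}

\section{Regret Under an Arbitrary Prior}
\label{sec:upper}

In this section we fix $\mu$ and write $\Gamma=\Gamma(\mu)$ and $\Lambda=\Gamma+L$.

\subsection{The Error of a Posterior Sample}

For a fixed episode, define
\[
\Delta_h=V'_h-V_h,\qquad e_h(x)=Q'_h(x)-r(x)-P_xV'_{h+1}.
\]
Thus $e_h$ is the Bellman error of the sample in the true model. Our main estimate shows that $\Gamma$ does not multiply the variance of the value function. It only multiplies the variance of the difference $\Delta$, and a term of order $1/n$.

\begin{lemma}
\label{lem:onestep}
For each $k$ there is an event $\cT_k$, determined by $(M,M_k,\cF_k)$ and of probability at least $1-4/K$, on which the following holds. For every $h\le H$ and every $x$ with $n=n_k(x)\ge1$,
\begin{equation}
\label{eq:onestep}
|e_h(x)|\lesssim\big(1+\sigma_{P_x}(V_{h+1})\big)\sqrt{\frac Ln}+\sigma_{P_x}(\Delta_{h+1})\sqrt{\frac\Lambda n}+\frac{H\Lambda}n.
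\end{equation}
\end{lemma}

\begin{proof}
Say that a model \emph{fits} $\cF_k$ if two conditions hold at every visited pair $x$. Its mean reward is within $\sqrt{10L/n_k(x)}$ of $\hat r(x)$, and each of its own optimal value functions is $5L$-accurate for its own kernel at $x$ and $\hat P_x$. Conditionally on $M$, the functions $V_h$ are deterministic. Take a union bound over $x$, $h$ and the possible values $n\le KH$ of $n_k(x)$. This shows that $M$ fails to fit with probability at most $6SAKH^2e^{-5L}\le1/K$. By Lemma~\ref{lem:transfer}(a), so does $M_k$.

Next fix a stage $h$ and a cell $v$ with $\delta_h(v)\ge e^{-\Gamma}$. Let $E_{h,v}$ be the event that at some visited $x$, either $v$ or $v-V_h$ is not $(\Gamma+5L)$-accurate for $(P_x,\hat P_x)$. Both functions are deterministic given $M$, so
\[
\bbP[E_{h,v}]\le8SAKH\,e^{-\Gamma-5L}\le\frac{\delta_h(v)}{KH}.
\]
By Lemma~\ref{lem:transfer}(b), $E_{h,v}$ has probability at most $1/(KH)$ conditionally on $[V'_h]=v$.

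Let $\cT_k$ be the event that both models fit and that, for every $h\le H$, the cell $v=[V'_h]$ has mass at least $e^{-\Gamma}$ and $E_{h,v}$ does not occur. Averaging over cells, summing over $h$, and using Definition~\ref{def:gamma} for $M_k\sim\mu$, we get $\bbP[\cT_k]\ge1-4/K$.

Now work on $\cT_k$. Fix $h$ and $x$, drop the subscripts $x$ and $h+1$, and write $\sigma=\sigma_P$. We have
\begin{equation}
\label{eq:split}
e_h(x)=(r'-r)(x)+(\hat P-P)V+(\hat P-P)\Delta+(P'-\hat P)V'.
\end{equation}
If $h=H$, only the first term is present. Since both models fit, the first term is $O(\sqrt{L/n})$, and
\[
|(\hat P-P)V|\lesssim\sigma(V)\sqrt{L/n}+HL/n.
\]
Put $v=[V']$. Then $\|V'-v\|_\infty\le1/(KH)\le1/n$. Replacing $v$ by $V'$ therefore changes each mean and each standard deviation by at most $1/n$. The accuracy of $v-V$ and of $v$ gives
\begin{align*}
|(\hat P-P)\Delta|&\lesssim\sigma(\Delta)\sqrt{\Lambda/n}+H\Lambda/n,\\
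\sigma_{\hat P}(V')&\lesssim\sigma(V')+H\sqrt{\Lambda/n}\le\sigma(V)+\sigma(\Delta)+H\sqrt{\Lambda/n}.
\end{align*}
Finally $M_k$ fits, so \eqref{eq:bern1} and \eqref{eq:bern2} for $(P',\hat P)$ yield
\[
|(P'-\hat P)V'|\lesssim\sigma_{\hat P}(V')\sqrt{L/n}+HL/n\lesssim\big(\sigma(V)+\sigma(\Delta)\big)\sqrt{L/n}+H\Lambda/n.
\]
Substituting these bounds into \eqref{eq:split} proves \eqref{eq:onestep}.
\end{proof}

\subsection{Main Upper Bound}

\begin{theorem}
\label{thm:upper}
For every prior $\mu$ and every $K\ge1$,
\[
\BR_\mu(K)\lesssim LH\sqrt{SAK}+LHSA\,\big(\Gamma(\mu)+L\big).
\]
In particular $\BR_\mu(K)\lesssim LH\sqrt{SAK}+L^2HS^2A$.
\end{theorem}

\begin{proof}
Write $x_h=(s_h,a_h)$ for the trajectory in episode $k$. A pair may be visited many times within one episode, so we stop the episode when its counts become stale. Set $\tau_k=1$ if $\cT_k$ fails. Otherwise let $\tau_k$ be the first $h$ such that $x_h$ occurs more than $n_k(x_h)$ times among $x_1,\dots,x_h$, and let $\tau_k=H+1$ if there is no such $h$. We abbreviate $\sum_{k\le K}\sum_{h<\tau_k}$ by $\sum^*$.

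If $h<\tau_k$, then $n_k(x_h)\ge1$, and this is the $j$-th visit to $x_h$ overall for some $j\le2n_k(x_h)$. Hence
\begin{equation}
\label{eq:harmonic}
{\sum}^*\frac1{n_k(x_h)}\le SA\sum_{j\le KH}\frac2j\lesssim SAL.
\end{equation}
If $\cT_k$ holds and $\tau_k\le H$, then $n_{k+1}(x)+1\ge2(n_k(x)+1)$ for some $x$. This happens in at most $SA\log_2(KH+1)$ episodes. Therefore
\begin{equation}
\label{eq:stopped}
\mathsf J:=\sum_k\bbP[\tau_k\le H]\lesssim SAL.
\end{equation}

Consider bounded functions $u_1,\dots,u_{H+1}$ on $\cS$, determined by $(M,M_k,\pi_k)$, with $u_{H+1}=0$. The event $h<\tau_k$ is decided before the transition at stage $h$, and that transition has conditional law $P_{x_h}$. Telescoping thus gives
\begin{equation}
\label{eq:telescope}
\bbE[u_1(s_1)]=\bbE\Big[\sum_{h<\tau_k}\big(u_h(s_h)-P_{x_h}u_{h+1}\big)+u_{\tau_k}(s_{\tau_k})\Big].
\end{equation}
Suppose also that $|u_h|\le H$. Apply \eqref{eq:telescope} to the functions $u_h^2$. Using $P(u^2)=(Pu)^2+\sigma_P(u)^2$ and $|a^2-b^2|\le2H|a-b|$ for $a,b\in[-H,H]$, we obtain
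\begin{equation}
\label{eq:totalvar}
\bbE\sum_{h<\tau_k}\sigma_{P_{x_h}}(u_{h+1})^2\le2H\,\bbE\sum_{h<\tau_k}\big|u_h(s_h)-P_{x_h}u_{h+1}\big|+H^2\,\bbP[\tau_k\le H].
\end{equation}

Let $g_h=V_h(s_h)-Q_h(x_h)\ge0$, and define
\[
\mathsf E=\bbE{\sum}^*|e_h(x_h)|,\qquad\mathsf G=\bbE{\sum}^*g_h.
\]
Since $\pi_k$ is greedy for $Q'$, we have $V'_h(s_h)=Q'_h(x_h)$, and so
\begin{equation}
\label{eq:delta-step}
\Delta_h(s_h)-P_{x_h}\Delta_{h+1}=e_h(x_h)-g_h.
\end{equation}
Also $\bbE[\Delta_1(s_1)]=0$, because $M_k$ and $M$ have the same law. Thus \eqref{eq:telescope} with $u=\Delta$ gives $\mathsf G\le\mathsf E+H\mathsf J$. For $u=V-V^{\pi_k}$ the summands in \eqref{eq:telescope} equal $g_h$. Hence
\begin{equation}
\label{eq:regret-E}
\BR_\mu(K)\le\mathsf G+H\mathsf J\le\mathsf E+2H\mathsf J.
\end{equation}

It remains to bound $\mathsf E$, for which we need the two variances in \eqref{eq:onestep}. For $u=V$ the summands in \eqref{eq:telescope} equal $r(x_h)+g_h\ge0$, so their expected sum is at most $H$. For $u=\Delta$ they are given by \eqref{eq:delta-step}. By \eqref{eq:totalvar},
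\begin{align*}
\bbE{\sum}^*\sigma_{P_{x_h}}(V_{h+1})^2&\le3H^2K,\\
\bbE{\sum}^*\sigma_{P_{x_h}}(\Delta_{h+1})^2&\le2H(\mathsf E+\mathsf G)+H^2\mathsf J\le4H\mathsf E+3H^2\mathsf J.
\end{align*}
Sum \eqref{eq:onestep} and apply Cauchy--Schwarz together with \eqref{eq:harmonic}. In view of \eqref{eq:stopped},
\begin{align*}
\mathsf E&\lesssim\sqrt{SAL^2\cdot H^2K}+\sqrt{SAL\Lambda\cdot(H\mathsf E+H^2\mathsf J)}+HSAL\Lambda\\
&\lesssim LH\sqrt{SAK}+\sqrt{HSAL\Lambda\cdot\mathsf E}+HSAL\Lambda.
\end{align*}
The quantity $\mathsf E$ is finite, and $\mathsf E\le a+\sqrt{b\mathsf E}$ implies $\mathsf E\le2a+b$. So $\mathsf E\lesssim LH\sqrt{SAK}+HSAL\Lambda$. The first claim now follows from \eqref{eq:regret-E}, and the second from \eqref{eq:gamma-crude}.
\end{proof}

\begin{remark}
If rewards and transitions may depend on the stage, the same proof applies with $x=(s,a,h)$. There are then $SAH$ such triples, each visited at most $K$ times, so the union bounds are unchanged. The result is $\BR_\mu(K)\lesssim L\sqrt{H^3SAK}+LH^2SA(\Gamma+L)$, whose leading term agrees with \cite{GH26}.
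\end{remark}

\section{A Counterexample}
\label{sec:lower}

We now show that the term $HSA\Gamma$ cannot be removed.

\begin{theorem}
\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds. Let $S,A\ge2$ and $H\ge C\log S$, and let $d$ be an integer with
\[
\log_2(8SA)\le d\le c\,(S/\log S)^{1/3}.
\]
Then there is a finitely supported prior $\mu$, with known deterministic rewards, such that for every $K\ge1$,
\[
\Gamma(\mu)\le d\log S\qquad\text{and}\qquad\BR_\mu(K)\ge cH\min\{K,\,SAd\}.
\]
\end{theorem}

To refute \eqref{eq:conj}, take $A=2$ and $H=\lceil C\log S\rceil$, the largest permitted $d$, and $K=SAd$. The regret then exceeds $H\sqrt{SAK}$ by a factor $c\sqrt d=S^{1/6-o(1)}$. A stationary model is a special case of a stage-dependent one, so the bound $\wt O(\sqrt{H^3SAK})$ also fails for PSRL without a lower order term.

\subsection{The Prior}

\paragraph{Parameters.}
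Let $\ell=\lceil8\log_2(8S)\rceil$, and let $w$ be the largest power of two with $w^3(\ell+2)\le S/2$. Set
\[
m=w^2,\qquad W=w^3.
\]
If $c$ is small enough, then $w$ exists and $d\le w/8$. Let $2^D$ be the power of two in $(W\ell/4,\,W\ell/2]$, and set $B=2^D(A-1)$. Maximality of $w$ gives $W(\ell+2)>S/16$, hence $W\ell>S/32$. Therefore
\begin{equation}
\label{eq:B}
\frac{\ell(A-1)}4<\frac BW\le\frac{\ell(A-1)}2,\qquad\frac{SA}{256}\le B\le SA.
\end{equation}
If $C$ is large enough, then $H\ge4(D+\ell+3)$.

\paragraph{States.}
There are four absorbing states $\star_0,\star_{1/4},\star_{1/2},\star_1$, and $\star_\rho$ pays $\rho$ at every step. All other states pay nothing.

The initial state is the root of a complete binary tree of depth $D$. At an internal node, action $1$ moves left and every other action moves right. At a leaf, action $1$ leads to $\star_{1/2}$. The remaining $B$ leaf-action pairs are called \emph{arms}.

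There are also $W$ \emph{locks}, indexed by $y\in\bbF_m\times\bbF_w$. Each consists of a gate, then $\ell$ keyed states, then a vault.
\begin{itemize}
\item At the gate, action $1$ leads to $\star_{1/4}$. Every other action \emph{enters} the lock, moving to its first keyed state.
\item At a keyed state, one action (its \emph{key}) moves to the next state of the lock. All other actions lead to $\star_0$.
\item At the vault, every action leads to $\star_1$ if the lock is \emph{good}, and to $\star_0$ otherwise.
\end{itemize}
This uses $2^{D+1}+3+W(\ell+2)\le S$ states. Any remaining states are absorbing and unreachable.

\paragraph{Unknown transitions.}
Fix distinct polynomials $Z_1,\dots,Z_B$ over $\bbF_m$ in the span of $z^d,\dots,z^{2d-1}$. This is possible since $m^d\ge2^d\ge B$. The prior draws the following objects independently and uniformly:
\begin{itemize}
\item a key for each keyed state;
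\item for each arm $b$, a polynomial $R_b$ over $\bbF_m$ of degree less than $d$;
\item a special arm $b^*$.
\end{itemize}
Let $\mathrm{Tr}(u)=u+u^w$ be the trace from $\bbF_m$ onto $\bbF_w$, and define
\[
f_b(z)=\mathrm{Tr}\big(Z_b(z)+R_b(z)\big),\qquad U_b=\{(z,f_b(z)):z\in\bbF_m\}.
\]
Pulling arm $b$ leads to the gate of a uniformly random lock in $U_b$. The good locks are those in $U_{b^*}$.

\begin{lemma}
\label{lem:code}
The values of $f_b$ at any $d$ distinct points are independent and uniform on $\bbF_w$. Moreover $|U_b\cap U_{b'}|\le m/4$ whenever $b\ne b'$.
\end{lemma}

\begin{proof}
By interpolation, the values of $R_b$ at $d$ distinct points are independent and uniform on $\bbF_m$. The trace is linear and onto, which gives the first claim. For the second, $F=Z_b+R_b-Z_{b'}-R_{b'}$ has degree between $d$ and $2d-1$. The points where $f_b=f_{b'}$ are roots of $F+F^w$. This is a nonzero polynomial of degree less than $2dw\le m/4$.
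\end{proof}

\begin{lemma}
\label{lem:optimal}
In every model in the support of $\mu$, the optimal value is $v^*=H-D-\ell-3\ge3H/4$, and no trajectory earns more. Every policy obtained by backward induction moves to the arm $b^*$ and pulls it. At stage $D+2$, it enters a lock from its gate if and only if that lock is good. Finally, $\Gamma(\mu)\le d\log S$.
\end{lemma}

\begin{proof}
With $t\ge1$ steps remaining, a good gate has value $\max\{(t-1)/4,\,t-\ell-2\}$, and a bad gate has value $(t-1)/4$. By Lemma~\ref{lem:code}, an arm $b\ne b^*$ followed by $t$ further steps has value at most $\frac14t+\frac34\cdot\frac t4\le\frac t2$. So it never beats action $1$ at the same leaf.

Starting from the root, gates are reached at stage $D+2$. Pulling $b^*$ and using the keys earns $v^*\ge3H/4$. Any trajectory that reaches $\star_1$ earns exactly $v^*$, and any other earns at most $H/2$. Every other action at a leaf has value at most $H/2$, so $b^*$ is strictly optimal. At stage $D+2$, leaving a gate earns a positive amount that is at most $H/4$. Entering earns $v^*$ if the lock is good and $0$ otherwise. This proves the claims about policies.

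The values inside a lock depend on whether it is good, but not on its keys. By the first paragraph, the values at the leaves do not depend on $U_b$ for $b\ne b^*$. So every $V_h$ is a function of $(b^*,R_{b^*})$, which is uniform on a set of size $Bm^d$. Every cell of positive mass therefore has mass at least $1/(Bm^d)$. Since $B\le2^d$, $m\le S^{2/3}$ and $S\ge8$, we get $\Gamma(\mu)\le\log(Bm^d)\le d\log S$.
\end{proof}

\subsection{The Behavior of Posterior Sampling}

For a lock $y$, let $N_y$ be the number of distinct arms that have so far been observed to lead to its gate. Let $\tau$ be the first episode by the end of which at least one of the following has happened:
\begin{enumerate}
\item[(i)] some arm has been pulled $d$ times;
\item[(ii)] some lock has $N_y\ge Bd/W$;
\item[(iii)] some vault has been visited.
\end{enumerate}
The event $k\le\tau$ is determined by $\cF_k$. Up to time $\tau$ we can describe the sample exactly, conditionally on the arm that it selects.

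\begin{lemma}
\label{lem:rates}
Suppose $k\le\tau$, and fix an arm $b$ and a lock $y$. Conditionally on $\cF_k$, in episode $k$:
\begin{enumerate}
\item[(a)] arm $b$ is pulled with probability $1/B$;
\item[(b)] $N_y$ increases with probability at most $1/W$;
\item[(c)] lock $y$ is entered with probability at most $2/(Ww)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the likelihood of $\cF_k$ as a function of the unknown parameters. A pull of arm $b$ that led to the gate $(z,j)$ contributes the factor $\frac1m1\{f_b(z)=j\}$. A step from a keyed state contributes an indicator that involves only its key. The special arm affects only the transitions out of vaults, and no vault has been visited. So under the posterior, $b^*$ is still uniform and independent of the polynomials. Each $R_b$ has its prior law conditioned on the observed values of $f_b$.

By Lemma~\ref{lem:optimal}, PSRL pulls the special arm of $M_k$, which proves (a). Write $y=(z,j)$, and let
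\[
p_b=\bbP[f_b(z)=j\mid\cF_k].
\]
If $f_b(z)$ has been observed, then $p_b\in\{0,1\}$, and $p_b=1$ for exactly $N_y$ arms. Otherwise $p_b=1/w$ by Lemma~\ref{lem:code}, because at most $d-1$ values of $f_b$ have been observed.

Arm $b$ is pulled and leads to $y$ with probability $p_b/(Bm)$. This increases $N_y$ only if $f_b(z)$ was unobserved. Summing over such arms gives at most $1/(mw)=1/W$, which proves (b).

Having pulled $b$ and arrived at $y$, PSRL enters exactly when $y$ is good in $M_k$, that is, when $f'_b(z)=j$. Given $\cF_k$, the special arm of $M_k$ and the functions $f'_b$ and $f_b$ are independent, and the last two have the same law. So the probability of entering $y$ is
\[
\frac1{Bm}\sum_bp_b^2\le\frac{N_y}{Bm}+\frac1{mw^2}\le\frac d{Ww^2}+\frac1{Ww}\le\frac2{Ww}.
\]
Here we used $N_y<Bd/W$ and $d\le w$.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
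Let $K_0=\lfloor Bd/6\rfloor$. We claim that $\bbP[\tau\le K_0]\le1/2$. All counts below are taken over the episodes $k\le\min\{\tau,K_0\}$.

By Lemma~\ref{lem:rates}(a), the conditional probabilities of pulling a given arm sum to at most $d/6$. By Lemma~\ref{lem:count}, some arm is pulled $d$ times with probability at most $B2^{-d}\le1/8$.

By Lemma~\ref{lem:rates}(b), the conditional probabilities of increasing a given $N_y$ sum to at most $Bd/(6W)$. By Lemma~\ref{lem:count} and \eqref{eq:B}, some $N_y$ reaches $Bd/W$ with probability at most $W2^{-Bd/W}\le W2^{-\ell/4}\le1/8$.

Next put $t=\ell(A-1)/8$. By Lemma~\ref{lem:rates}(c), \eqref{eq:B} and $d\le w/8$, the conditional probabilities of entering a given lock sum to at most
\[
\frac{2K_0}{Ww}\le\frac{Bd}{3Ww}\le\frac B{24W}\le\frac t6.
\]
So some lock is entered at least $t$ times with probability at most $W2^{-t}\le W2^{-\ell/8}\le1/8$.

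It remains to show that fewer than $t$ entries are unlikely to reach a vault. The keys are independent and uniform, and they affect the observations only through whether a tried action is correct. We may therefore generate the process by deferred decisions. Draw independent $X_{y,i}$ uniformly from $\{0,\dots,A-1\}$, and declare the $i$-th key of lock $y$ to be the $(X_{y,i}+1)$-st distinct action tried at that state. Each wrong action ends the attempt at $\star_0$. Hence reaching the vault of $y$ requires more than $\sum_iX_{y,i}$ entries.

Each $X_{y,i}$ is at least $(A-1)/2$ with probability at least $1/2$. If this occurs for at least $\ell/4$ indices $i$, then $\sum_iX_{y,i}\ge t$. By Hoeffding's inequality,
\[
\bbP\Big[\exists y:\ \sum_iX_{y,i}<t\Big]\le We^{-\ell/8}\le1/8.
\]
If $\tau\le K_0$, then one of the four events just bounded has occurred. This proves the claim.

On the event $\tau>K_0$, each of the first $K_0$ episodes pulls an arm and ends at $\star_{1/4}$ or $\star_0$. It therefore earns at most $H/4\le v^*-H/2$. No episode ever earns more than $v^*$. Since $\BR_\mu(K)$ is the expected total shortfall of the earned rewards from $v^*$, we conclude that
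\[
\BR_\mu(K)\ge\frac12\cdot\frac H2\min\{K,K_0\}.
\]
By \eqref{eq:B} we have $K_0\ge Bd/12\ge SAd/3072$. The bound on $\Gamma(\mu)$ was shown in Lemma~\ref{lem:optimal}.
\end{proof}

Combining our two theorems gives matching bounds.

\begin{corollary}
\label{cor:tight}
There is an absolute constant $C$ such that the following holds. Let $S,A\ge2$ and $H\ge C\log S$, and suppose $C\log(SA)\log S\le\gamma\le S^{1/3}$. Then for every $K\ge1$,
\[
\sup_{\mu:\ \Gamma(\mu)\le\gamma}\BR_\mu(K)=\wt\Theta\Big(H\min\big\{K,\ \sqrt{SAK}+SA\gamma\big\}\Big).
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} and the trivial bound $HK$.

For large $C$ the hypotheses force $S$ to be large, and then $d=\lfloor\gamma/\log S\rfloor$ is permitted in Theorem~\ref{thm:lower}. This gives the lower bound $\Omega(H\min\{K,SA\gamma/\log S\})$.

For the other term, keep the tree and make all $B'=2^DA$ leaf-action pairs into arms. One uniformly random arm leads to $\star_1$ with probability $1/2+\varepsilon$, and the others do so with probability $1/2$. Otherwise an arm leads to $\star_0$. This is a $B'$-armed Bernoulli bandit with rewards multiplied by $H-D-1\ge H/2$. For a suitable $\varepsilon$, every algorithm has expected regret $\Omega(\min\{K,\sqrt{B'K}\})$ in the unscaled bandit under this prior \cite[Theorem 5.1 and its proof]{ACFS02}. We have $B'=\Theta(SA)$. The prior is uniform on $B'$ models, so its value complexity is at most $\log B'\le\gamma$. Taking the larger of the two lower bounds completes the proof.
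\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:bernstein}]
Write $\sigma=\sigma_P(u)$, $\hat\sigma=\sigma_{\hat P}(u)$ and $\eta=\sqrt{\lambda/n}$. Consider a random variable with variance $s^2$ that stays within $b$ of its mean. By Bernstein's inequality, its empirical mean is within $\sqrt2s\eta+b\eta^2$ of the true mean with probability at least $1-2e^{-\lambda}$.

Applying this to $u$, with $b=2H$, gives \eqref{eq:bern1}. Applying it to $(u-Pu)^2$, with $b=4H^2$ and $s\le2H\sigma$, gives
\[
\big|\hat P(u-Pu)^2-\sigma^2\big|\lesssim H\sigma\eta+H^2\eta^2.
\]
If $\eta\ge1$, then \eqref{eq:bern2} holds because $\sigma,\hat\sigma\le H$. Otherwise \eqref{eq:bern1} implies $|(\hat P-P)u|\lesssim H\eta$. Since $\hat\sigma^2=\hat P(u-Pu)^2-((\hat P-P)u)^2$, it follows that
\[
|\hat\sigma^2-\sigma^2|\lesssim H\sigma\eta+H^2\eta^2.
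\]
When $\sigma\le H\eta$, use $|\hat\sigma-\sigma|\le|\hat\sigma^2-\sigma^2|^{1/2}$. When $\sigma>H\eta$, use $|\hat\sigma-\sigma|\le|\hat\sigma^2-\sigma^2|/\sigma$. In both cases $|\hat\sigma-\sigma|\lesssim H\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $I_j$ be the indicator of the $j$-th event, and let $p_j$ be its conditional probability given the past. The conditional mean of $4^{I_j}$ is $1+3p_j\le e^{3p_j}$. Hence $\bbE[4^Xe^{-3\sum_jp_j}]\le1$, and so $\bbE[4^X]\le e^{t/2}$. Markov's inequality gives $\bbP[X\ge t]\le(\sqrt e/4)^t\le2^{-t}$.
\end{proof}

\end{document}
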